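\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\FPP}{FPP}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inter}{int}

\newcommand{\fp}{{\mathfrak p}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}

\begin{document}

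\title{Odoni's Conjecture in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct endomorphisms of $\bP^N$, of every dimension and degree, with surjective arboreal Galois representation over $\bQ(t)$ and over every other function field of characteristic zero. Over any number field we obtain images of Hausdorff dimension one whose index at each level is a power of $2$, and we deduce that the base point is periodic modulo a set of primes of density zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $N,d\geq 2$ be integers, put $D=d^N$, and let $K$ be a field of characteristic zero. Suppose $f$ is an endomorphism of $\bP^N$ of degree $d$ over $K$ and $P\in\bP^N(K)$ lies on no forward image of the critical locus. Then the sets $f^{-n}(P)$ are the levels of a rooted $D$-ary tree, and the group
\[G_n(P/K):=\Gal\left(K(f^{-n}(P))/K\right)\]
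embeds in $W_n:=[S_D]^n$, the $n$-fold iterated wreath product of $S_D$. By a \emph{function field} we mean a finitely generated extension, of positive transcendence degree, of some field of characteristic zero. We show that over any such field the upper bound $W_n$ can be attained for all $n$ at once.

\begin{theorem}\label{thm:main}
For all $N,d\geq2$ there is an endomorphism $f$ of $\bP^N$ of degree $d$, defined over $\bQ$, with the following property. For every function field $K$ there is a point $P\in\bP^N(K)$ such that $G_n(P/K)=W_n$ for all $n\geq1$.
\end{theorem}

The essential case is $K=\bQ(t)$, where $P$ will be the generic point of a line. Since $f$ and the line are defined over $\bQ$, the countably many conditions in the theorem cannot be met just by choosing them to be very general. Over number fields we prove the following.

\begin{theorem}\label{thm:numberfield}
Let $K$ be a number field and $N,d\geq2$. There are an endomorphism $f$ of $\bP^N$ of degree $d$, defined over $\bQ$, and a Zariski dense set of points $P\in\bP^N(\bQ)$ such that
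\begin{enumerate}[(i)]
\item for all $n\geq1$, the kernel of $G_n(P/K)\to G_{n-1}(P/K)$ contains $A_D^{D^{n-1}}$, so that $[W_n:G_n(P/K)]=2^{r_n}$ for an integer $r_n$;
\item $r_n=o(D^n)$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Part (ii) says that $\log|G_n(P/K)|/\log|W_n|\to1$. In other words, the image of the arboreal representation has Hausdorff dimension one in the sense of \cite{BostonJones}. The Chebotarev density theorem then gives an application to orbits modulo primes.

\begin{theorem}\label{thm:density}
Let $K$, $f$, and $P$ be as in Theorem \ref{thm:numberfield} and let $Q\in\bP^N(K)$. The set of primes $\fp$ of $K$ such that $f^j(Q)\equiv P\bmod\fp$ for some $j\geq1$ has density zero. In particular, so does the set of primes modulo which $P$ is periodic.
\end{theorem}

These results concern the higher-dimensional form of a conjecture of Odoni \cite[Conjecture 7.5]{odoni}. For the problem of the size of arboreal representations on $\bP^N$, see the surveys \cite[Section 5]{trends} and \cite{Silverman}.

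\begin{question}\label{question:odoni}
Let $K$ be a finitely generated field of characteristic zero, $N\geq1$, and $d\geq2$. Are there an endomorphism $f$ of $\bP^N_K$ of degree $d$ and a point $P\in\bP^N(K)$ with $G_n(P/K)=W_n$ for all $n$?
\end{question}

For $N=1$ the answer over number fields is yes. This is due to Looper \cite{Looper} for prime degrees over $\bQ$, to Benedetto and Juul \cite{BeJu} and Kadets \cite{Kadets} in many further cases, and to Specter \cite{Specter} in general. Odoni stated his conjecture for all Hilbertian fields of characteristic zero, and in that generality it was disproved by Dittmann and Kadets \cite{DK}. For $N\geq2$, Jones and Rouse \cite{JR} studied endomorphisms of commutative algebraic groups, where the Galois groups are far smaller than $W_n$. See also \cite{JSX} on abelian points in backward orbits. We know of no earlier example with $N\geq2$, over a number field or over $\bQ(t)$, whose image was shown to have Hausdorff dimension one.

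\begin{remark}
For $N\geq2$, Theorem \ref{thm:main} answers Question \ref{question:odoni} over every finitely generated field of characteristic zero other than the number fields. We do not settle it over number fields, since we do not prove that $r_n$ is bounded. A bounded index would force infinitely many primes to ramify in the tower, and our argument uses only finitely many places. Infinite ramification for maps that are not postcritically finite is itself a conjecture when $N\geq2$; see \cite{ramification}.
\end{remark}

The proofs in dimension one combine conditions at a few auxiliary places with transpositions coming from new prime divisors of a critical orbit. We also use auxiliary primes. However, for $N\geq2$ the critical orbit is a sequence of hypersurfaces of growing degree, and we have no control over their intersections. We replace this part of the argument with complex conjugation, which only sees real preimages. We build maps whose real critical orbits can be followed explicitly, and we compare real preimages on the two sides of a fold, in the spirit of the kneading theory of Milnor and Thurston \cite{MT}.

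Section \ref{section:arboreal} fixes notation for preimage trees. Section \ref{section:preliminaries} contains the group theory, the choice of auxiliary primes, and the real maps that we perturb. Theorems \ref{thm:main} and \ref{thm:numberfield} are proved in Sections \ref{section:proof} and \ref{section:numberfield}, and Theorem \ref{thm:density} in Section \ref{section:application}.

\section{Arboreal Galois Representations}\label{section:arboreal}

All of our maps will be \emph{regular polynomial maps} of degree $d$. These are maps $f:\bA^N\to\bA^N$ given by polynomials of degree $d$ whose leading forms have no common zero except the origin. Such a map extends to an endomorphism of $\bP^N$, and each point of $\bA^N$ has $D$ preimages counted with multiplicity, all in $\bA^N$. We write points as $(x,y)$ with $y=(y_1,\dots,y_{N-1})$, and correspondingly $f=(\phi,\psi)$. We let $L$ be the line $y=0$.

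The preimage tree of $P$ has $V_n=f^{-n}(P)$ as its $n$-th level, and the children of a vertex are its preimages. The tree is \emph{complete to level $n$} if $|V_n|=D^n$. Whenever we write $G_n(P/K)=W_n$, completeness is part of the assertion. The stabilizer of a vertex $v$ acts on the first $M$ levels of the subtree at $v$ through the group $G_M(v/K(v))$. We call $(f,P)$ \emph{locally maximal over $K$} if $G_1(v/K(v))=S_D$ for every vertex $v$. In that case the Galois action is transitive on each level.

The kernel of $W_n\to W_{n-1}$ is $S_D^{V_{n-1}}$. For $\kappa$ in this kernel, its \emph{sign vector} $s(\kappa)\in\bF_2^{V_{n-1}}$ records the parities of its coordinates. We have $s(\gamma\kappa\gamma^{-1})=\gamma\cdot s(\kappa)$ for $\gamma\in W_n$. Let $\sgn_j$ be the sign of the action on $V_j$. Then $(\sgn_1,\dots,\sgn_n)$ identifies the abelianization of $W_n$ with $\{\pm1\}^n$.

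We use two standard facts about a family of pairs $(f,P)$ parametrized by an affine space $\bA^r$ over $\bQ$; see \cite[Lemma 2.4]{odoni} and \cite[Chapter 3]{Serre}. First, if a member of the family is regular and has a tree complete to level $n$, then so does the generic member, and the specialized group is a subgroup of the generic one after the trees are identified. Second, for a number field $K$, the parameters in $\bQ^r$ where the group over $K$ is not the generic group over $K$ lie in a thin set. The complement of a thin set is dense in $\bR^r\times\prod_{p\mid m}\bQ_p^r$ for every $m\geq1$. We refer to the second fact as Hilbert irreducibility.

Now suppose $f$ is real and $z\in\bR^N$. Let $T^{\bR}_M(z)$ be the subtree consisting of the real vertices of level at most $M$. It is the fixed subtree of complex conjugation. Since $f$ is proper, the inverse function theorem shows that if no vertex of $T_M^{\bR}(z)$ of positive level is a critical point, then the vertices move continuously with $z$ and the isomorphism type of $T_M^{\bR}(z)$ is locally constant. The next definition describes the simplest way in which it can change.

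\begin{definition}\label{def:fold}
Let $M\geq1$. Two rooted trees $T,T'$ of height at most $M$ \emph{differ by a fold at level $M$} if there are an isomorphism $\iota$ between their truncations to level $M-1$ and a vertex $u\in T$ of level $M-1$ such that
\begin{enumerate}[(i)]
\item the numbers of children of $u$ and $\iota(u)$ differ by $2$, while $v$ and $\iota(v)$ have equally many children for every other $v$ of level $M-1$;
\item every vertex of positive level on the path from the root to $u$ has a sibling in $T$.
\end{enumerate}
\end{definition}

\section{Preliminary Results}\label{section:preliminaries}

We begin with three lemmas on wreath products. Recall that $D\geq4$. The first is a variant of a lemma of Ribet \cite[Lemma 3.3]{Ribet}.

\begin{lemma}\label{lemma:pairs}
Let $H\subseteq W_n$ be a subgroup in which the stabilizer of each $v\in V_{n-1}$ induces $S_D$ on the children of $v$, and let $\cK=H\cap S_D^{V_{n-1}}$. Suppose $n\geq2$ and that for all distinct $v,w\in V_{n-1}$ some vector in $s(\cK)$ equals $1$ at $v$ and $0$ at $w$. Then $\cK\supseteq A_D^{V_{n-1}}$.
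\end{lemma}

\begin{proof}
Every proper normal subgroup of $S_D$ lies in $A_D$. The projection of $\cK$ to the factor at $v$ is normal in $S_D$ and contains an odd permutation, so it is $S_D$. If the projection to the two factors at $v$ and $w$ were not surjective, Goursat's lemma would force the parities at $v$ and $w$ to agree on $\cK$, contrary to the hypothesis.

Now fix $v$. For each $w\neq v$, the kernel $\cK_w$ of the projection at $w$ is normal in $\cK$ and maps onto the factor at $v$. An iterated commutator subgroup of all the $\cK_w$ is trivial at every $w\neq v$. At $v$ it projects onto a term of the lower central series of $S_D$, and each such term contains $A_D$.
\end{proof}

\begin{lemma}\label{lemma:fold}
Let $M\geq2$ and let $H\subseteq W_M$ be a subgroup mapping onto $W_{M-1}$, in which the stabilizer of each $v\in V_{M-1}$ induces $S_D$ on the children of $v$. Suppose $H$ contains elements $\sigma,\sigma'$ with $\sigma^2=\sigma'^2=1$ whose fixed subtrees differ by a fold at level $M$. Then $H=W_M$.
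\end{lemma}

\begin{proof}
Let $\iota$ and $u$ be as in Definition \ref{def:fold}. If $w$ is a vertex of level less than $M-1$ fixed by $\sigma$, then $\sigma$ exchanges as many pairs of children of $w$ as $\sigma'$ does of $\iota(w)$. Match these pairs, and extend $\iota$ arbitrarily to one subtree from each pair and equivariantly to the other. This gives an element of $W_{M-1}$ conjugating the image of $\sigma$ to that of $\sigma'$. After conjugating $\sigma$ by a lift of this element to $H$, we may assume that $\sigma$ and $\sigma'$ agree up to level $M-1$ and that $\iota$ is the identity.

Then $\kappa=\sigma\sigma'$ lies in $\cK=H\cap S_D^{V_{M-1}}$. Put $s_0=s(\kappa)$. Among the vertices of $V_{M-1}$ fixed by $\sigma$, the vector $s_0$ is nonzero exactly at $u$. Also $s_0$ is invariant under $\sigma$, because $\sigma\kappa\sigma^{-1}=\kappa^{-1}$. Define the \emph{weight} of a vector at a vertex $w$ to be the sum in $\bF_2$ of its coordinates in the subtree at $w$. If $w$ is fixed by $\sigma$, the coordinates of $s_0$ at vertices moved by $\sigma$ cancel in pairs. So $s_0$ has weight $1$ at $w$ exactly when $w$ is on the path $u_0,\dots,u_{M-1}=u$ from the root.

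Let $E_j$ be the space of vectors with weight $0$ at every vertex of level $j$. The subspace $s(\cK)$ is stable under $W_{M-1}$ and contains $E_{M-1}=0$. Suppose it contains $E_j$ for some $j\geq1$. Choose a sibling $u_j'$ of $u_j$ fixed by $\sigma$, and $\gamma\in W_{M-1}$ that exchanges the subtrees at $u_j$ and $u_j'$ and moves nothing else. Then $s_0+\gamma s_0$ has weight $1$ at $u_j$ and $u_j'$, and weight $0$ at the other vertices of level $j$. Its translates under $W_{M-1}$ span $E_{j-1}/E_j$, so $E_{j-1}\subseteq s(\cK)$.

Thus $s(\cK)$ contains the hyperplane $E_0$ and the vector $s_0\notin E_0$, and so it is all of $\bF_2^{V_{M-1}}$. Together with Lemma \ref{lemma:pairs}, this gives $\cK=S_D^{V_{M-1}}$.
\end{proof}

\begin{lemma}\label{lemma:index}
Let $G$ be a group of automorphisms of the infinite rooted $D$-ary tree, with image $G_n$ in $W_n$. Suppose the stabilizer of every vertex induces $W_2$ on the first two levels of the subtree at that vertex.
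\begin{enumerate}[(i)]
\item For all $n\geq1$ we have $G_n\supseteq A_D^{V_{n-1}}$.
\item If $1\leq M\leq n$ and the stabilizer of each vertex of level $n-M$ induces $W_M$, then $\log_2[W_n:G_n]\leq(M+1)D^{n-M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by induction, the cases $n\leq2$ being part of the hypothesis. Let $\cK=G_n\cap S_D^{V_{n-1}}$, let $u\in V_{n-2}$, and let $v_1,v_2,v_3$ be distinct children of $u$. Choose $\tau\in G_n$ that fixes $u$ and acts on the subtree at $u$ as a transposition of two children of $v_1$. By induction there is $\gamma\in G_n$ whose image in $G_{n-1}$ is the $3$-cycle $(v_1\,v_2\,v_3)$.

Since $\tau$ fixes each $v_i$, the element $\kappa=\tau\gamma\tau^{-1}\gamma^{-1}$ lies in $\cK$. Among the children of $u$, its sign vector is nonzero exactly at $v_1$ and $v_2$. As $\gamma$ moves no vertex of $V_{n-1}$ except the $v_i$, the vector $s(\kappa)+\gamma s(\kappa)$ has support exactly $\{v_1,v_3\}$. So $s(\cK)$ contains the characteristic vector of every pair of siblings, and Lemma \ref{lemma:pairs} applies.

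By (i), the index $[W_j:G_j]$ is a power of $2$ and is at most $2^{D^j}$. In particular $G_n$ contains a Sylow $3$-subgroup of $W_n$. The kernel $W_M^{V_{n-M}}$ of $W_n\to W_{n-M}$ is normal in $W_n$, and its factors are normal in it. Hence the intersection $R$ of $G_n$ with any one factor contains a Sylow $3$-subgroup of $W_M$. Under the hypothesis of (ii), $R$ is also normal in $W_M$, so it contains every element of $3$-power order.

We claim that any normal subgroup $R$ with this property has index at most $2^M$. This is clear for $M=1$. For $M>1$ write $W_M=W_{M-1}^D\rtimes S_D$. Since $R\supseteq A_D$, the $D$ copies of $W_{M-1}$ have the same image in $W_M/R$. By induction this image has order at most $2^{M-1}$, and the claim follows. Therefore
\[\log_2[W_n:G_n]\leq MD^{n-M}+\log_2[W_{n-M}:G_{n-M}]\leq(M+1)D^{n-M}.\qedhere\]
\end{proof}

Next we find congruence conditions that imply local maximality. Let $C_d$ be the Chebyshev polynomial normalized by $C_d(2\cos\theta)=2\cos d\theta$. Let $\cA$ be the affine space over $\bQ$ of polynomial maps of degree at most $d$ with $f(x,0)=(C_d(x),0)$. Put
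\[\alpha=(2,0,\dots,0),\qquad\beta=(3,1,\dots,1).\]
Every map in $\cA$ fixes $\alpha$. We will use the uniform position theorem \cite[Chapter III, Section 1]{ACGH}: in characteristic zero, the monodromy group of the general hyperplane section of an irreducible projective curve is the full symmetric group.

\begin{lemma}\label{lemma:seed}
For every number field $K$ there is a regular map $f_*\in\cA(\bQ)$ such that $f_*(\beta)=\alpha$, neither $\alpha$ nor $\beta$ is critical for $f_*$, and $f_*^{-1}(\beta)$ consists of $D$ points with Galois group $S_D$ over $K$.
\end{lemma}

\begin{proof}
Let $\cA'\subseteq\cA$ be the affine subspace defined by $f(\beta)=\alpha$. It contains the maps
\begin{align*}
\phi&=C_d(x)+(2-C_d(3))y_1,\\
\psi_i&=y_i^d-y_{i+1}\qquad(1\leq i\leq N-2),\\
\psi_{N-1}&=a_1(y_{N-1}^d-y_{N-1})+a_2(x-3)y_1,
\end{align*}
which are regular for $a_1\neq0$. Note that $C_d(3)>2$. In the system $f(x,y)=\beta$, the first $N-1$ equations express $y_i$ as a polynomial of degree $d^i$ in $x$. The last equation becomes $a_1p_1(x)+a_2p_2(x)=1$, where $\deg p_1=D$ and $\deg p_2=d+1<D$. These degrees are coprime, so $(p_1,p_2)$ parametrizes a plane curve of degree $D$ birationally. By uniform position, the fiber over $\beta$ has Galois group $S_D$ over $\bC(a_1,a_2)$. Hence the generic member of $\cA'$ is regular and its fiber over $\beta$ has group $S_D$ over $K(\cA')$.

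We remain in $\cA'$ if we add to any component of $f$ constant multiples of the quadratics $(x-3)y_i$ and $y_1(y_i-1)$. In this way we can change $df(\beta)$ arbitrarily. We can also change the $y$-derivatives at $\alpha$ arbitrarily, while the $x$-derivative there is $(d^2,0)$. So neither point is critical for the generic member. Hilbert irreducibility now gives $f_*$.
\end{proof}

For a squarefree integer $m$, we call two rational vectors or polynomial maps \emph{congruent modulo $m$} if they are $p$-integral and congruent modulo $p$ for each prime $p\mid m$.

\begin{proposition}\label{prop:primes}
Let $K$ and $f_*$ be as in Lemma \ref{lemma:seed}. There is a squarefree integer $m$, prime to the denominators of $f_*$, such that the following hold for every regular $f\equiv f_*\bmod m$ of degree $d$ over $\bQ$ and every $P\in\bQ^N$.
\begin{enumerate}[(i)]
\item If $P\equiv\beta\bmod m$, then $G_1(P/K)=S_D$.
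\item If $P\equiv\alpha\bmod m$ and $G_1(P/K)=S_D$, then $(f,P)$ is locally maximal over $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each conjugacy class $c$ of $S_D$, use the Chebotarev density theorem to choose a prime $\fp_c$ of $K$ whose Frobenius acts on $f_*^{-1}(\beta)$ with class $c$. Avoiding finitely many primes, we may assume that $f_*$ and the points of $f_*^{-1}(\beta)$ are integral above the residue characteristic, that these points have distinct reductions, and that $\det df_*$ is a unit at them and at $\alpha$ and $\beta$. Let $m$ be the product of the distinct residue characteristics.

Fix $\fp=\fp_c$. If $w\in K_\fp^N$ reduces to $\beta$, then Hensel's lemma gives $D$ distinct preimages of $w$ under $f$ in an unramified extension of $K_\fp$. Frobenius permutes them with class $c$. A subgroup of a finite group that meets every conjugacy class is the whole group, so (i) follows.

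For (ii), Hensel's lemma at $\alpha$ gives points $v_0=P,v_1,v_2,\dots$ in $K_\fp^N$ that reduce to $\alpha$ and satisfy $f(v_n)=v_{n-1}$. Hensel's lemma at $\beta$ then gives, for each $n\geq1$, a point $w_n\in K_\fp^N$ that reduces to $\beta$ and satisfies $f(w_n)=v_{n-1}$. Thus, for every $c$ and every $n\geq1$, there is a vertex $w$ of level $n$ with $D$ children such that $G_1(w/K(w))$ meets $c$.

By hypothesis $V_1$ is a single Galois orbit. If $V_n$ is a single orbit, then for each $v\in V_n$ the group $G_1(v/K(v))$ meets every class and so equals $S_D$. Then $V_{n+1}$ is a single orbit as well, and (ii) follows by induction.
\end{proof}

Finally we construct the real maps to be perturbed. For $E\subseteq\bR^N$ write $f_{\bR}^{-1}(E)=f^{-1}(E)\cap\bR^N$. The set $\Omega$ below is a trap: a real branch of the tree that enters $\Omega$ stays there and meets no further critical points.

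\begin{lemma}\label{lemma:trap}
Let $g,\tilde g\in\bR[x]$ have degree $d$ and the same leading coefficient, let $I$ be a compact interval, and put $e=(1,0,\dots,0)\in\bR^{N-1}$ and $a=d/(d-1)$. There are a real regular map $F(x,y)=(\Phi(x,y),h(y))$ of degree $d$ and a compact set $\Omega\subseteq\bR^N$ disjoint from $L$ with the following properties.
\begin{enumerate}[(i)]
\item The real zeros of $h$ are nondegenerate and include $0$ and $e$. The matrix $dh(0)$ is diagonal with entries at least $a$. Also $\Phi(x,0)=g(x)$ and $\Phi(x,e)=\tilde g(x)$.
\item The set $F_{\bR}^{-1}(\Omega)$ lies in $\inter\Omega$ and contains no critical point of $F$.
\item The set $F_{\bR}^{-1}(I\times\{0\})$ lies in $L\cup\inter\Omega$. The critical points of $F$ in it are the points $(c,0)$ with $g'(c)=0$, $g(c)\in I$, and the points $(c,e)$ with $\tilde g'(c)=0$, $\tilde g(c)\in I$, where $c$ is real.
\end{enumerate}
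\end{lemma}

\begin{proof}
Let $q(z)=a(z-z^d)$ and $\rho=d^{-1/(d-1)}<1$. Then $q'(\rho)=0$ and $q(\rho)=\rho$. Fix $\rho'$ with $\rho<\rho'<1$.

If $d$ is even, put
\begin{align*}
h(y)&=(q(y_1),\dots,q(y_{N-1})),\\
\Omega_0&=\{y\in[-2,2]^{N-1}:\max_i y_i\geq\rho'\}.
\end{align*}
The set of real zeros of $h$ is $Z=\{0,1\}^{N-1}$. Since $q\leq\rho$ on $\bR$, the set $\Omega_1=h_{\bR}^{-1}(\Omega_0)$ is empty.

If $d$ is odd, put
\begin{align*}
h(y)&=(q(y_1),\,y_2^d+2y_2,\dots,\,y_{N-1}^d+2y_{N-1}),\\
\Omega_0&=\{y\in[-2,2]^{N-1}:|y_1|\geq\rho'\}.
\end{align*}
Now $Z=\{0,\pm e\}$. We have $|q(z)|\leq\rho$ for $|z|\leq1$ and $|q(z)|>2$ for $|z|\geq2$. So on the compact set $\Omega_1=h_{\bR}^{-1}(\Omega_0)$ we have $1<|y_1|<2$, and $|y_i|<1$ for $i>1$.

In both cases $\Omega_1$ and $Z\setminus\{0\}$ lie in $\inter\Omega_0$, and $dh$ is invertible on $\Omega_1\cup Z$. The quadratic $\lambda(y)=\sum y_i^2-y_1$ vanishes at $0$ and $e$, and is positive on the compact set $\Omega_2=\Omega_1\cup(Z\setminus\{0,e\})$. For a large real number $\Lambda$, define
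\begin{align*}
\Phi(x,y)&=g(x)+y_1(\tilde g(x)-g(x))+\Lambda\lambda(y),\\
\Omega&=[-\Lambda^{2/3},\Lambda^{2/3}]\times\Omega_0.
\end{align*}
Then $F$ is regular of degree $d$, property (i) holds, and $\det dF=\partial_x\Phi\cdot\det dh$.

If $y\in\Omega_2$ and $|\Phi(x,y)|\leq\Lambda^{2/3}$, then $|x|$ lies between two positive constant multiples of $\Lambda^{1/d}$. For large $\Lambda$ this implies $|x|<\Lambda^{2/3}$ and $\partial_x\Phi(x,y)\neq0$. This proves (ii). It also proves (iii), once $\Lambda$ is so large that $I$ and $\tilde g_{\bR}^{-1}(I)$ lie in $(-\Lambda^{2/3},\Lambda^{2/3})$.
\end{proof}

\begin{remark}\label{remark:proper}
The maps $f$ of degree $d$ near $F$ are regular and satisfy $|f(z)|\geq c|z|^d-c'$ with uniform constants $c,c'>0$. Hence, if $E$ is compact and $O$ is a neighborhood of $F_{\bR}^{-1}(E)$, there is a neighborhood $E'$ of $E$ with $f_{\bR}^{-1}(E')\subseteq O$ for all real $f$ near $F$. In particular, property (ii) holds for all such $f$.
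\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{section:proof}

For a constant $\mu$, consider the parametrized line
\[P(t)=(t,\mu(t-2),\dots,\mu(t-2)).\]
We first arrange that its real points cross a fold at every level.

\begin{proposition}\label{prop:line}
There are a nonempty open set $\cU$ of real regular maps of degree $d$ and a number $\mu_0>0$ with the following property. If $f\in\cU$, $\mu\in(-\mu_0,\mu_0)$, and $M\geq1$, then there is $c_M\in\bR$ such that $T_M^{\bR}(P(t))$ and $T_M^{\bR}(P(t'))$ differ by a fold at level $M$ for all $t<c_M<t'$ sufficiently close to $c_M$.
\end{proposition}

\begin{proof}
Let $\Delta=\{x\in\bC:|x|<1/2\}$ and $J=[-1/4,1/4]$. By the Cauchy estimates, if $\epsilon>0$ is small, then every holomorphic function $\chi$ on $\Delta$ that is real on $J$ and satisfies $|\chi(x)-x^2-1/8|<\epsilon$ has the following properties:
\begin{equation}\label{eq:convex}
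\begin{gathered}
\chi''>0\text{ on }J,\qquad \chi'\text{ has a zero in }(-1/10,1/10),\\
\chi(J)\subseteq(1/10,1/5),\qquad\chi(-1/4)>\chi(1/5).
\end{gathered}
\end{equation}
Take such an $\epsilon<1/8$ and put $g=\epsilon x^d+x^2+1/8$.

After decreasing $\epsilon$, we can find $I=[-R,R]$ with $R\geq1$ such that $g_{\bR}^{-1}(I)$ lies in $\inter I$ and contains no critical point of $g$ but $0$. For even $d$, take $R=1$. For odd $d$, the only other real critical point is $-\xi$, where $\xi=(2/(d\epsilon))^{1/(d-2)}$ is large and $g(-\xi)>\xi^2/3$. Then $R=\xi^{3/2}$ works, because $|\epsilon x^d|\geq2x^2$ for $|x|\geq R$. Apply Lemma \ref{lemma:trap} with $\tilde g=g+2R$. The origin is the only critical point of $F$ in $F_{\bR}^{-1}(I\times\{0\})$.

For small $\delta>0$ let $Y\subseteq\bC^{N-1}$ be the closed polydisc of radius $\delta$ about $0$ and let $Y_{\bR}$ be its set of real points. Put $\Sigma=I\times Y_{\bR}$ and $B=J\times Y_{\bR}$. These sets are disjoint from $\Omega$. Since $h$ is expanding near $0$, Lemma \ref{lemma:trap} and Remark \ref{remark:proper} show that $F_{\bR}^{-1}(\Sigma)\subseteq\inter\Sigma\cup\inter\Omega$, and that the critical points in this preimage lie in $\inter B$. Therefore, for all $f=(\phi,\psi)$ in a small neighborhood $\cU$ of $F$,
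\begin{equation}\label{eq:trap}
\begin{gathered}
f_{\bR}^{-1}(\Omega)\subseteq\Omega,\qquad f_{\bR}^{-1}(\Sigma)\subseteq\Sigma\cup\Omega,\\
\text{all critical points of $f$ in $f_{\bR}^{-1}(\Sigma\cup\Omega)$ lie in $B$.}
\end{gathered}
\end{equation}
Let $A=dh(0)$ and let $\|\cdot\|$ be the maximum norm. Choosing first $\delta$ and then $\cU$ small enough, we also have
\[|\phi(x,y)-x^2-1/8|<\epsilon,\qquad\|\psi(x,y)-Ay\|\leq(a-1)\delta/2\]
on $\Delta\times Y$. In particular $\phi(\Delta\times Y)\subseteq\Delta$. Put $\mu_0=\delta/3$.

Over $\Delta$, the line $P(t)$ is the graph of a map $\eta_0:\Delta\to Y$. Suppose that a holomorphic map $\eta_{j-1}:\Delta\to Y$, real on $J$, has been defined. A point $(x,y)\in\Delta\times Y$ is sent by $f$ to the graph of $\eta_{j-1}$ exactly when
\[y=A^{-1}\left(\eta_{j-1}(\phi(x,y))+Ay-\psi(x,y)\right).\]
The right side has norm at most $\delta(a+1)/(2a)<\delta$. A holomorphic map of an open polydisc into a compact subset of itself has a unique fixed point, and that point is attracting \cite{EH}. So there is a unique solution $y=\eta_j(x)$, and the $y$-derivative of $\psi-\eta_{j-1}\circ\phi$ is invertible there. By the implicit function theorem $\eta_j$ is holomorphic, and by uniqueness it is real on $J$.

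Let $\ell_j$ be the graph of $\eta_j$ over $J$. In the coordinate $x$, the map $f:\ell_j\to\ell_{j-1}$ is $\chi_j(x)=\phi(x,\eta_j(x))$, which satisfies \eqref{eq:convex}. Let $x_j$ be its unique critical point in $J$. At a point of $\ell_j$, any vector killed by $df$ is killed by $d(\psi-\eta_{j-1}\circ\phi)$, and so is tangent to $\ell_j$. Hence $(x_j,\eta_j(x_j))$ is the only critical point of $f$ on $\ell_j$. Define
\[c_j=\chi_1\circ\dots\circ\chi_j(x_j)\in(1/10,1/5).\]
Since $\chi_{j+1}(x_{j+1})>1/10>x_j$, we have $\chi_j(\chi_{j+1}(x_{j+1}))>\chi_j(x_j)$. Each $\chi_i$ maps $(1/10,1/5)$ into itself and is increasing there. Thus $c_1<c_2<\cdots$.

Let $t\in J$, and suppose that a real vertex $v$ of level $j\geq1$ in the tree of $P(t)$ is critical. By \eqref{eq:trap}, all real vertices lie in $\Sigma\cup\Omega$ and $v\in B$. The parent of a vertex in $B$ cannot lie in $\Omega$, and its first coordinate lies in $J$, so it is again in $B$. Hence the whole path from the root to $v$ lies in $B$. It follows that $v\in\ell_j$, that $v=(x_j,\eta_j(x_j))$, and that $t=c_j$.

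As the $c_j$ are distinct, $v=(x_M,\eta_M(x_M))$ is the only critical vertex of positive level in $T_M^{\bR}(P(c_M))$. For $t$ near $c_M$, the real vertices up to level $M-1$ therefore move continuously, as do those of level $M$ other than $v$. Let $u(t)\in\ell_{M-1}$ be the continuation of $f(v)$. Its first coordinate increases through the minimum value of $\chi_M$ as $t$ increases through $c_M$. So $u(t)$ has no real children near $v$ for $t<c_M$, and two for $t>c_M$. This is condition (i) of Definition \ref{def:fold}.

For condition (ii), let $1\leq j\leq M-1$. The vertex of level $j$ on the path to $u(t)$ lies on $\ell_j$ and has first coordinate $x\in(1/10,1/5)$. By \eqref{eq:convex}, $\chi_j$ also takes the value $\chi_j(x)$ in $(-1/4,x_j)$. This gives a real sibling.
\end{proof}

\begin{proposition}\label{prop:geometric}
There are a regular map $f$ of degree $d$ over $\bQ$ and $\mu\in\bQ$ such that $G_n(P(t)/\bar\bQ(t))=W_n$ for all $n$.
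\end{proposition}

\begin{proof}
Take $f_*$ and $m$ from Proposition \ref{prop:primes} with $K=\bQ$. By weak approximation, choose $f\in\cU$ over $\bQ$ with $f\equiv f_*\bmod m$, and $\mu\in\bQ$ with $|\mu|<\mu_0$ and $\mu\equiv1\bmod m$. Write $G_n=G_n(P(t)/\bQ(t))$.

Since $P(3)\equiv\beta\bmod m$, specialization gives $G_1=S_D$. By Hilbert irreducibility there is a rational $t_0\equiv2\bmod m$ with $G_1(P(t_0)/\bQ)=S_D$. As $P(t_0)\equiv\alpha\bmod m$, the pair $(f,P(t_0))$ is locally maximal over $\bQ$. Hence $(f,P(t))$ is locally maximal over $\bQ(t)$, and in particular its tree is complete.

For each $M\geq1$, specialize $t$ to rational numbers on the two sides of $c_M$, close to $c_M$ and with trees complete to level $M$. Complex conjugation at these two specializations gives elements $\sigma_M,\sigma_M'\in G_M$ of order at most $2$ whose fixed subtrees differ by a fold at level $M$. Lemma \ref{lemma:fold} and induction show that $G_M=W_M$ for all $M$.

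It remains to extend the constants. We first note that $W_n=W_{n-1}^D\rtimes S_D$ has no nonabelian simple quotient. Indeed, $S_D$ has none, so $W_{n-1}^D$ would map onto such a quotient. Its $D$ factors are normal in it and conjugate in $W_n$, so each of them would map onto the quotient. This is impossible because they commute.

The group $G_n(P(t)/\bar\bQ(t))$ is normal in $W_n$. If it were proper, it would therefore lie in the kernel of a character $\prod_{j\in E}\sgn_j$ for some nonempty $E\subseteq\{1,\dots,n\}$. This character would cut out a field $\bQ(\sqrt r)(t)$ with $r\in\bQ$, and its value on complex conjugation would be the sign of $r$ at every specialization. But for $M=\max E$, the elements $\sigma_M$ and $\sigma_M'$ have the same sign on each level below $M$ and opposite signs on level $M$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
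Take $f$ and $\mu$ from Proposition \ref{prop:geometric}. The field $K$ is the function field of a smooth, projective, geometrically irreducible curve over some subfield $k$. Embed this curve in a projective space with degree $r>D$, and let $t\in K$ be a ratio of two general linear forms over $k$. By uniform position and Bertini's theorem, $K\bar k/\bar k(t)$ has degree $r$ and its Galois closure has group $S_r$. In particular it has no nontrivial intermediate fields.

The Galois group of $\bar k(t)(f^{-n}(P(t)))/\bar k(t)$ is $W_n$, by Proposition \ref{prop:geometric}. This extension cannot contain $K\bar k$, since $A_r$ is not a composition factor of $W_n$. So the two extensions are linearly disjoint, and $G_n(P(t)/K\bar k)=W_n$. Hence $G_n(P(t)/K)=W_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:numberfield}}\label{section:numberfield}

Over a number field the base point cannot be moved across a fold. Instead we arrange that its tree has real vertices on both sides of one.

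\begin{proposition}\label{prop:interval}
There is a nonempty open set $\cU'\subseteq\cA(\bR)$ of regular maps with the following property. For each $f\in\cU'$ with rational coefficients there are a nonempty open set $U\subseteq\bR^N$ and integers $n(1)\leq n(2)\leq\cdots$ such that, for all $P\in U$ and $n\geq n(M)$, the set $f^{-n}(P)$ contains real points $v,v'$ for which $T_M^{\bR}(v)$ and $T_M^{\bR}(v')$ differ by a fold at level $M$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lemma:trap} with $g=C_d$ and $I=[-2,2]$. Take $\tilde g=x^2+1/2$ if $d=2$, and $\tilde g=x^d+cx^2+1/2$ with $c$ large if $d>2$. Then $0$ is the only real critical point of $\tilde g$ with value in $I$, and it is nondegenerate. We have $F\in\cA(\bR)$. Let $f=(\phi,\psi)\in\cA(\bQ)$ be close to $F$, and identify $L$ with the $x$-line.

By Remark \ref{remark:proper} and the implicit function theorem, $f_{\bR}^{-1}(I)$ lies on finitely many graphs $y=\eta_w(x)$ defined by $\psi=0$. Here $w$ runs over the real zeros of $h$, and $\eta_w$ is $C^2$-close to the constant $w$ on a fixed compact interval. Since $f\in\cA$, we have $\eta_0=0$. Along each graph
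\[\det df=\det(\partial_y\psi)\cdot\frac{d}{dx}\phi(x,\eta_w(x)),\]
and the first factor is nonzero. Thus $f_{\bR}^{-1}(I)\subseteq L\cup\Omega$, and this set contains exactly one critical point $\omega$ outside $L$. The first coordinate of $\omega$ is a nondegenerate critical point of $\phi(x,\eta_e(x))$, and $b=f(\omega)\in L$ is close to $1/2$.

By nondegeneracy, $\omega$ is an isolated complex solution of the system $\psi=0$, $\det df=0$. B\'ezout's theorem gives $[\bQ(b):\bQ]\leq d^{N-1}N(d-1)$. By Northcott's theorem, $C_d$ has only finitely many preperiodic points of at most this degree. They are algebraic integers, so $1/2$ is not among them. Taking for $\cU'$ a small enough neighborhood of $F$, we conclude that $b$ is not preperiodic for $C_d$.

Each $z\in(-2,2)$ has $d$ distinct preimages under $C_d$, all in $(-2,2)$, and none of them is critical for $f$. The real preimages of a point of $\Omega$ lie in $\Omega$ and are not critical. So in the tree of such a point $z$, a real critical vertex of positive level must equal $\omega$, and its parent must be $b$.

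Put $b_M=C_d^{M-1}(b)\in(-2,2)$. As $b$ is not preperiodic, it occurs in the tree of $b_M$ only at level $M-1$. Hence $\omega$, at level $M$, is the only critical vertex of positive level in $T_M^{\bR}(b_M)$. The map $C_d^{M-1}$ is a local diffeomorphism at $b$. As $z\in L$ crosses $b_M$, the vertex of level $M-1$ near $b$ therefore crosses $b$, and its number of real children changes by $2$. All other real vertices up to level $M$ move continuously. The vertices of positive level on the path to $b$ have $d-1\geq1$ real siblings on $L$. So $T_M^{\bR}(z)$ and $T_M^{\bR}(z')$ differ by a fold at level $M$ for $z<b_M<z'$ close to $b_M$. These two trees have no critical vertices of positive level, so their isomorphism types are constant on neighborhoods $O$ of $z$ and $O'$ of $z'$ in $\bR^N$.

The point $o=2\cos(2\pi/(d+1))\in(-2,2)$ is fixed by $f$. The eigenvalues of $df(o)$ are $C_d'(o)=-d$ and numbers close to the eigenvalues of $dh(0)$, so $o$ is repelling. Hence there are a neighborhood $U$ of $o$ in $\bR^N$ and an inverse branch $\theta:U\to U$ of $f$ whose iterates converge uniformly to $o$.

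The backward orbit of $o$ under $C_d$ is dense in $I$, so we may choose $z$ and $z'$ with $f^j(z)=f^j(z')=o$ for some $j$. The map $f^j$ is a local diffeomorphism at both points. Thus $f^j(O)\cap f^j(O')$ is a neighborhood of $o$, and it contains $\theta^{n-j}(U)$ for all large $n$. For such $n$ and all $P\in U$, the set $f^{-n}(P)$ meets both $O$ and $O'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:numberfield}]
Enlarging $K$ can only shrink the groups $G_n(P/K)$, so we may assume $K/\bQ$ is Galois. Take $f_*$ and $m$ from Proposition \ref{prop:primes}. By weak approximation in $\cA$, choose $f\in\cU'$ over $\bQ$ with $f\equiv f_*\bmod m$. Let $U$ and $n(M)$ be as in Proposition \ref{prop:interval}.

Let $\mathbf t=(t_1,\dots,t_N)$ be the generic point of $\bA^N$. By Proposition \ref{prop:primes}(i), $G_1(\mathbf t/K(\mathbf t))=S_D$. Hilbert irreducibility gives a Zariski dense set of $P\in U\cap\bQ^N$ such that $P\equiv\alpha\bmod m$, $G_1(P/K)=S_D$, and
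\begin{equation}\label{eq:hilbert}
G_{n(2)+2}(P/\bQ)=G_{n(2)+2}(\mathbf t/\bQ(\mathbf t)).
\end{equation}
Fix such a point. Then $(f,P)$ is locally maximal over $K$, and hence over $\bQ$.

We claim that $G_M(v/\bQ(v))=W_M$ for every vertex $v$ of level $n\geq n(M)$. For $M=1$ this is local maximality. Let $M\geq2$ and assume the claim for $M-1$. The vertex $v$ is Galois conjugate to each of the two real vertices of level $n$ given by Proposition \ref{prop:interval}. Transporting complex conjugation from these vertices to $v$, we obtain two elements of $G_M(v/\bQ(v))$ of order at most $2$ whose fixed subtrees differ by a fold at level $M$. The claim follows from Lemma \ref{lemma:fold}.

In particular $G_2(\mathbf t/\bQ(\mathbf t))=W_2$, since it has $W_2$ as a specialization. Each vertex $w$ in the tree of $\mathbf t$ is itself a generic point of $\bA^N$, and $\bQ(\mathbf t,w)=\bQ(w)$. So its stabilizer also induces $W_2$. By \eqref{eq:hilbert}, the same is true of the vertices of level at most $n(2)$ in the tree of $P$, and by the claim it is true of all other vertices. Lemma \ref{lemma:index} now shows that $G_n(P/\bQ)\supseteq A_D^{V_{n-1}}$ for all $n$, and that
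\[\limsup_{n\to\infty}\frac{\log_2[W_n:G_n(P/\bQ)]}{D^n}\leq\frac{M+1}{D^M}\]
for every $M$. This proves (i) and (ii) over $\bQ$.

Finally, $G_n(P/K)$ is normal in $G_n(P/\bQ)$, of index at most $[K:\bQ]$. Let $v\in V_{n-1}$. The stabilizer of $v$ in $G_n(P/K)$ induces $S_D$ on the children of $v$. Its commutators with the factor $A_D$ at $v$ lie in $G_n(P/K)$ and generate that factor, since $[S_D,A_D]=A_D$. So (i) holds over $K$, and (ii) follows from the bound on the index.
\end{proof}

\section{Orbits and Periodic Points Modulo Primes}\label{section:application}

For a subgroup $G_n\subseteq W_n$, let $\FPP(G_n)$ be the proportion of its elements that fix a vertex of level $n$. The use of this proportion to bound densities of primes goes back to Odoni \cite{odoni}. We follow the form of the argument in \cite[Sections 2 and 3]{Jones} and \cite[Theorem 5.1]{Juul}.

\begin{lemma}\label{lemma:fpp}
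Let $G$ be a closed group of automorphisms of the infinite rooted $D$-ary tree whose image $G_n$ in $W_n$ contains $A_D^{V_{n-1}}$ for all $n\geq1$. Then $\FPP(G_n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Give $G$ its Haar probability measure, and let $X_n$ be the number of fixed vertices of level $n$. The action on each level is transitive, so $X_n$ has mean $1$. Hence $\Pr(X_n>k)\leq1/k$ for every $k\geq1$.

Since $D\geq4$, both cosets of $A_D$ in $S_D$ contain a permutation without fixed points: the cycle types $(D)$ and $(D-2,2)$ have opposite signs. Consider a coset of $A_D^{V_n}$ in $G_{n+1}$ whose elements fix at most $k$ vertices of level $n$. A proportion at least $(2/D!)^k$ of its elements fix no vertex of level $n+1$. Therefore
\[\Pr(X_n>0,\ X_{n+1}=0)\geq(2/D!)^k\Pr(0<X_n\leq k).\]
The events on the left are disjoint for different $n$, so their probabilities tend to $0$. It follows that $\limsup_n\Pr(X_n>0)\leq1/k$ for every $k$.
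\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Fix $n\geq1$. Since $G_1(P/K)$ is transitive, $P$ has no $K$-rational preimage, and so $f^j(Q)\neq P$ for all $j\geq1$. Thus only finitely many primes satisfy $f^j(Q)\equiv P\bmod\fp$ with $1\leq j<n$.

If the congruence holds with $j\geq n$ at a prime of good reduction, then $f^{j-n}(Q)$ reduces to an $n$-th preimage of $P$ defined over the residue field of $\fp$. Outside a finite set of primes, $\fp$ is unramified in $K(f^{-n}(P))$ and reduction is a bijection from $f^{-n}(P)$ to the corresponding fiber modulo $\fp$. A Frobenius element at $\fp$ then fixes a point of $f^{-n}(P)$.

By the Chebotarev density theorem, the set of primes in question has upper density at most $\FPP(G_n(P/K))$. This tends to $0$ by Theorem \ref{thm:numberfield}(i) and Lemma \ref{lemma:fpp}. The last assertion is the case $Q=P$.
\end{proof}

\end{document}
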